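\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{defi}{Definition}[section]
\newtheorem{theo}[defi]{Theorem}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{lemm}[defi]{Lemma}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\newtheorem*{exa}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{Indefinite signature isoparametric hypersurfaces: M\"unzner's theorem and its failure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper decides whether M\"unzner's structure theorem holds for isoparametric hypersurfaces of pseudo-Riemannian space forms. It does not: there is a minimal hypersurface of index two with principal curvatures $0$ and $\pm\sqrt2$, of multiplicities $1,2,2$, and its dimension is the smallest possible. A replacement is proved for all signatures, codimensions and Jordan forms of the shape operator, by following formal waves through the focal set. It recovers M\"unzner's conclusion whenever each multiplicity is odd or sufficiently large. In higher codimension, deformed Calogero--Moser root systems appear in place of Coxeter arrangements.
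\end{abstract}

\tableofcontents

\section{Introduction}

A hypersurface of a space form is \emph{isoparametric} if the characteristic polynomial of its shape operator is constant. The theory goes back to Cartan \cite{Ca1}, \cite{Ca2}, who found an identity relating the principal curvatures, and showed that when there are three of them their multiplicities are equal. Its central result is due to M\"unzner \cite{Mu}. In the round sphere, the $g$ distinct principal curvatures $\cot\theta_j$ and their multiplicities $m_j$ can be ordered so that
\begin{equation}\label{munzner}
\theta_j=\theta_1+\frac{(j-1)\pi}{g},\qquad m_{j+2}=m_j \quad(\text{indices mod } g).
\end{equation}
Terng \cite{Te} then carried this to all codimensions: the focal hyperplanes of an isoparametric submanifold of Euclidean space are the mirrors of a finite Coxeter group.

The indefinite theory was begun by K.~Nomizu \cite{No} and J.~Hahn \cite{Ha}. The Lorentzian case was pursued by M.~Magid \cite{Ma} and L.~Xiao \cite{Xi}, and it underlies the classification in complex hyperbolic space by J.C.~D\'\i az-Ramos, M.~Dom\'\i nguez-V\'azquez and V.~Sanmart\'\i n-L\'opez \cite{DDS}. More recently, Y.~Sasahara \cite{Sa} has studied the shape operators in dimension four and index two.

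The difficulty throughout is that the shape operator may have Jordan blocks. M\"unzner's argument needs the focal map to collapse a sphere whose dimension is the full multiplicity, and a Jordan block prevents this. Hahn accordingly obtains Cartan's identity at a real principal curvature whose algebraic and geometric multiplicities agree. To our knowledge, it has remained undecided whether (\ref{munzner}) holds in general.

We shall show that it does not. Multiplicities are always algebraic in what follows.

\begin{theo}\label{T1}
The pseudo-sphere $S^6_2\subset\R^{5,2}$ contains an immersed minimal isoparametric hypersurface with principal curvatures $0,\sqrt2,-\sqrt2$, of multiplicities $1,2,2$.
\end{theo}

The example is quite explicit. Write $\R^{5,2}=\C\oplus\R\oplus\C\oplus\C$, with $(a,t,u,b)$ having square norm $t^2+|u|^2+2\RE(a\bar b)$. The immersion is
\begin{equation}\label{explicit}
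(\sigma,a,e^{\I\vartheta})\mapsto\Big(a,\ \sqrt2\RE(\bar\sigma a),\ e^{\I\vartheta}+\sigma a,\ -\bar\sigma e^{\I\vartheta}-\sigma\RE(\bar\sigma a)-\tfrac12|\sigma|^2a\Big),
\end{equation}
defined on $\C\times\C\times S^1$.

The second step is to find what survives. Let $M$ lie in the quadric $\la x,x\ra=\pm1$ of a pseudo-Euclidean space, with unit normal $\nu$, and put $\delta=\la x,x\ra\la\nu,\nu\ra=\pm1$.

\begin{theo}\label{T2}
Let $M$ be isoparametric, with $g\geq2$ distinct complex principal curvatures. Then these can be written as $\sqrt\delta\cot\theta_j$, with all the differences $\theta_j-\theta_i$ real, and
\begin{equation}\label{cot}
\sum_{j\neq i}m_j\cot^{2p-1}(\theta_j-\theta_i)=0.
\end{equation}
This holds for every $p\geq1$ if $m_i$ is odd, and for $1\leq p\leq m_i/2$ if $m_i$ is even.
\end{theo}

The case $p=1$ is Cartan's identity, with no hypothesis on the shape operator, while (\ref{munzner}) is equivalent to having (\ref{cot}) for all $i$ and $p$. Thus only small even multiplicities can cause trouble:

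\begin{theo}\label{T3}
In the situation of Theorem \ref{T2}, M\"unzner's conclusion (\ref{munzner}) holds in each of the following cases:
\begin{itemize}
\item[-] every multiplicity is odd or at least $2g-2$,
\item[-] $g=3$, and the multiplicities are not $m,2,2$ with $m\neq2$,
\item[-] $\dim M\leq4$.
\end{itemize}
If $g=3$ with multiplicities $m,2,2$, the angles are $\theta$ and $\theta\pm\arctan\sqrt{m+1}$.
\end{theo}

So Theorem \ref{T1} gives a counterexample of the least possible dimension. It is the first of an infinite series, which shows that Terng's theorem fails as well:

\begin{theo}\label{T4}
For every $r\geq2$, the space $\R^{r(r+3)/2,\,r}$ contains an isoparametric submanifold of codimension $r$, with positive definite normal bundle and real focal hyperplanes, such that the reflections in these hyperplanes generate an infinite group. The hyperplanes form the deformed root system $A_r(\frac12)$.
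\end{theo}

Deformed root systems were introduced by O.~Chalykh, M.~Feigin and A.~Veselov \cite{CFV1} in the study of quantum Calogero--Moser systems. Identities of the type (\ref{cot}) are also known there, as conditions for the existence of a Baker--Akhiezer function \cite{CFV2}, \cite{FJ}. Our proof of Theorem \ref{T2} borrows two ideas. One is Maslov's, that formal wave solutions can be continued through a caustic \cite{MF}. The other is that the absence of logarithms forces odd Laurent coefficients of a potential to vanish, as in the work of J.J.~Duistermaat and F.A.~Gr\"unbaum \cite{DG}. We prove both in the form we need.

Section 2 sets up the focal arrangement, and passes from a space form to the flat cone over it. Section 3 shows that formal waves have rational amplitudes along rays. Section 4 uses this to prove the Reflection Theorem, the general form of Theorem \ref{T2}, and Section 5 specialises it to hypersurfaces.

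Section 6 builds the counterexamples, and is independent of Sections 3 to 5. A short application to conformally flat metrics follows, and we close with what remains open.

\begin{rem} All manifolds are smooth and connected, and all the arguments are local. No analyticity or completeness is assumed, and the Jordan form may vary from point to point. \end{rem}

\section{Isoparametric Submanifolds: Theory}

\subsection{The focal arrangement}

Let $E$ be a real vector space with a non-degenerate scalar product, and let $f:M\to E$ be an immersion of codimension $r$ whose induced metric is non-degenerate.

\begin{defi}
The immersion is \emph{isoparametric} if its normal bundle is flat, and the shape operator of each local parallel normal field has constant characteristic polynomial.
\end{defi}

Locally, the parallel normal fields form an $r$-dimensional vector space $\N$, with a non-degenerate scalar product. We write $\nu_v$ for the field given by $v\in\N$, and define its shape operator by $d\nu_v=-df\circ A_v$. Scalar products are always extended complex bilinearly.

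By the Ricci equation the $A_v$ commute, so at any point they can be triangularised together over $\C$. Hence
\begin{equation}\label{w}
w(v):=\det(1-A_v)=\prod_j\ell_j(v)^{m_j},\qquad \ell_j(v)=1-\la\alpha_j,v\ra,
\end{equation}
for distinct non-zero $\alpha_j\in\N_\C$. The polynomial $w$ does not depend on the point of $M$.

\begin{defi}
The \emph{focal hyperplanes} are the $H_j=\{\ell_j=0\}\subset\N_\C$, and $m_j$ is the \emph{multiplicity} of $H_j$.
\end{defi}

\subsection{Hypersurfaces and the cone}\label{cone}

Let $M$ be a hypersurface of the quadric $\la x,x\ra=\kappa=\pm1$, with unit normal $\nu$ and shape operator $A$. We regard it as lying in the flat cone over the quadric, which is an open subset of $E$. There $x$ and $\nu$ are parallel normal fields, and the shape operator of $x$ is $-1$. So $M$ is isoparametric in the quadric exactly when it is isoparametric in $E$. For $v=(s-1)x+t\nu$,
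\begin{equation}\label{whyp}
w=\det(s-tA)=\prod_j(s-\lambda_jt)^{m_j},
\end{equation}
where the $\lambda_j$ are the principal curvatures. At the point $(s,t)=(\lambda_i,1)$ of $H_i$ we have
\begin{equation}\label{ratio}
\ell_j=\lambda_i-\lambda_j,\qquad \la\alpha_i,\alpha_j\ra=\kappa(1+\delta\lambda_i\lambda_j).
\end{equation}

\subsection{The radial Laplacian}

The map $(o,v)\mapsto f(o)+\nu_v(o)$, from $M\times\N$ to $E$, has derivative $df\circ(1-A_v)+\nu_{dv}$, and these two terms are orthogonal. Near $v=0$ it is a local diffeomorphism, so $v$ may be seen as a function on an open subset of $E$. The volume density is $w(v)$ times a density on $M$. Consequently, for a function $u$ of $v$ alone, the gradients in $E$ and in $\N$ agree, and
\[
\Delta_Eu=w^{-1}\operatorname{div}_\N(w\nabla u).
\]
Writing $\Delta$ for the Laplacian of $\N$, this becomes
\begin{equation}\label{radial}
\Delta_E(w^{-1/2}u)=w^{-1/2}(\Delta-V)u,\qquad V=\tfrac12\Delta\log w+\tfrac14\la\nabla\log w,\nabla\log w\ra.
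\end{equation}
By (\ref{w}), the potential $V$ is the rational function
\begin{equation}\label{V}
V=\sum_j\frac{m_j(m_j-2)\la\alpha_j,\alpha_j\ra}{4\ell_j^2}+\sum_{j<l}\frac{m_jm_l\la\alpha_j,\alpha_l\ra}{2\ell_j\ell_l}.
\end{equation}

\section{Formal Waves}

\subsection{A note on complex directions}

The focal hyperplanes need not be real, so we must follow rays in complex directions. Since $M$ is only smooth, such rays do not exist in $E$. They do make sense as substitutions in Taylor series, and the next lemma is stated in those terms. The functions on $\N$ to which it is applied will be holomorphic, and can be continued as far as the focal hyperplanes.

\subsection{Propagation in flat space}

Let $\hbar$ be a formal parameter. The equation in the following lemma says that $e^{S/\hbar}a$ is annihilated by $\hbar^2\Delta_E-1$.

\begin{lemm}\label{wave}
Let $S,a_0,a_1,\ldots$ be complex formal power series at the origin of $E$, and let $a=\sum\hbar^ka_k$. Assume
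\[
\la\nabla S,\nabla S\ra=1,\qquad 2\la\nabla S,\nabla a\ra+(\Delta_ES)a+\hbar\Delta_Ea=0.
\]
Put $\xi=\nabla S(0)$, $B=\operatorname{Hess}S(0)$ and $J=1+tB$. Then for each $k$, $(\det J)^{1/2}a_k(t\xi)$ is the Taylor series of a rational function of $t$.
\end{lemm}

\begin{proof}
We may take $S(0)=0$. Differentiating $\la\nabla S,\nabla S\ra=1$ once shows that the flow lines of $\nabla S$ are straight, so $\nabla S(t\xi)=\xi$ and $S(t\xi)=t$. Differentiating it twice shows that $C(t)=\operatorname{Hess}S(t\xi)$ solves $C'+C^2=0$. Thus $C=BJ^{-1}$.

Set $X=x-t\xi$, and
\[
\varphi=\tfrac t2+\la\xi,X\ra+\tfrac12\la CX,X\ra,\qquad \rho=(\det J)^{-1/2}.
\]
Then $\partial_t\varphi+\frac12\la\nabla\varphi,\nabla\varphi\ra=0$ and $\partial_t\rho+\frac12(\Delta_E\varphi)\rho=0$. In other words, $\rho e^{\varphi/\hbar}$ is annihilated by $\partial_t+\frac\hbar2\Delta_E$. By hypothesis, so is $e^{(S-t/2)/\hbar}a$. Their quotient
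\[
F=(\det J)^{1/2}e^{R/\hbar}a,\qquad R=S-\tfrac t2-\varphi,
\]
therefore satisfies $\partial_tF+\la\nabla\varphi,\nabla F\ra+\frac\hbar2\Delta_EF=0$. Note that $R$ vanishes to third order at $X=0$.

Now change variables by $x=t\xi+J\zeta$. As $\nabla\varphi=\xi+B\zeta$ and $J$ is self-adjoint, the equation turns into
\begin{equation}\label{heat}
\partial_tF+\tfrac\hbar2\la J^{-2}\partial_\zeta,\partial_\zeta\ra F=0.
\end{equation}

To give all this a meaning, let $\zeta$ have degree one and $\hbar$ degree two. Every term of $R/\hbar$ has positive degree, so $F$ is a well defined formal series. Its part of degree $d$ is a combination, with coefficients in $\C[[t]]$, of the finitely many monomials $\zeta^\gamma\hbar^l$ with $|\gamma|+2l=d$ and $|\gamma|\leq3d$. The operators $\hbar\partial_{\zeta_i}\partial_{\zeta_j}$ act on the span of these monomials, where they commute and are nilpotent. Hence (\ref{heat}) is a finite linear system in each degree. Since $(tJ^{-1})'=J^{-2}$, its solution is
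\[
F=\exp\Big(-\tfrac\hbar2\la tJ^{-1}\partial_\zeta,\partial_\zeta\ra\Big)\big(F|_{t=0}\big).
\]
Every coefficient of $F$ is thus a polynomial in the entries of $tJ^{-1}$. The coefficient of $\zeta^0\hbar^k$ is $(\det J)^{1/2}a_k(t\xi)$.
\end{proof}

\subsection{Rational amplitudes}

Return to an isoparametric submanifold, and fix $\xi\in\N_\C$ with $\la\xi,\xi\ra=1$. Choose complex orthonormal affine coordinates $(z,y_1,\ldots,y_{r-1})$ on $\N_\C$ with $\partial_z=\xi$, and let $\K=\C(y)$. By (\ref{radial}), the series $e^{z/\hbar}w^{-1/2}\sum\hbar^ku_k$ is annihilated by $\hbar^2\Delta_E-1$ provided that
\begin{equation}\label{transport}
u_0=1,\qquad 2\partial_zu_{k+1}=(V-\Delta)u_k.
\end{equation}
For a general rational potential these integrations would produce logarithms. Here they never do.

\begin{prop}\label{rational}
If $u_0,\ldots,u_k\in\K(z)$ satisfy (\ref{transport}), then $(V-\Delta)u_k$ is the $z$-derivative of an element of $\K(z)$.
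\end{prop}

\begin{proof}
Take a real $v_0\in\N$, close to $0$, at which $w$ is non-zero and $u_0,\ldots,u_k$ are regular. Such points are Zariski dense in $\N_\C$. On a polydisc around $v_0$, integrate (\ref{transport}) to get holomorphic functions $u_{k+1},u_{k+2},\ldots$.

Pick $o\in M$, and apply Lemma \ref{wave} to the Taylor series of $S=z$ and $a_l=w^{-1/2}u_l$ at the point $x_0=f(o)+\nu_{v_0}(o)$. The gradient of $S$ is $\nu_\xi$. Its derivative $B$ vanishes on the normal space, and is $-A_\xi(1-A_{v_0})^{-1}$ on the tangent space. So
\[
\det J=w(v_0+t\xi)/w(v_0).
\]
Moreover $v(x_0+t\nu_\eta(o))=v_0+t\eta$ for real $\eta$, and therefore for complex $\eta$ in the sense of Taylor series. The lemma then says that $u_{k+1}(v_0+t\xi)$ is a rational function of $t$. Hence the restriction of $(V-\Delta)u_k$ to the line $y=y(v_0)$ has no residues.

By partial fractions over $\K$, we may write $(V-\Delta)u_k=\partial_zR_1+R_2$, with $R_1,R_2\in\K(z)$, where $R_2$ has only simple poles and vanishes at $z=\infty$. These properties persist when $y$ is given any value outside some proper algebraic subset. It follows that $R_2$ vanishes for a Zariski dense set of values $y(v_0)$, and so $R_2=0$.
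\end{proof}

\begin{rem}
The constant of integration, an element of $\K$, may be chosen freely at each stage. We shall use this freedom below.
\end{rem}

\section{Reflection Theorem}

This section turns Proposition \ref{rational} into identities among the focal hyperplanes.

\subsection{The model equation}

Fix an integer $m\geq1$, put $c=m(m-2)/4$, and consider the operator
\[
D=\partial_z^2+2\partial_z-c/z^2
\]
on the field $\K((z^{-1}))$ of formal Laurent series at infinity.

\begin{lemm}\label{model}
Let $\phi=1+O(z^{-1})$ satisfy $D\phi=0$, and let $p\geq1$. If $z^{2p-3}\phi=D\chi$ for some $\chi\in\K((z^{-1}))$, then $m$ is even and $m\leq2p-2$.
\end{lemm}

\begin{proof}
Let $\psi(z)=\phi(-z)$, so that $\psi''-2\psi'-c\psi/z^2=0$. Then
\[
(\chi'\psi-\chi\psi'+2\chi\psi)'=\psi\,D\chi=z^{2p-3}\phi\psi.
\]
The product $P=\phi\psi$ is even, say $P=\sum_{k\geq0}\pi_kz^{-2k}$ with $\pi_0=1$. A derivative has no term in $z^{-1}$, so $\pi_{p-1}=0$.

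On the other hand, $e^z\phi$ and $e^{-z}\psi$ both solve $h''=qh$, for $q=1+c/z^2$. Their product consequently satisfies $P'''=4qP'+2q'P$. Comparing the coefficients of $z^{-2k-3}$,
\[
\pi_{k+1}=\frac{2k+1}{2k+2}\big(k(k+1)-c\big)\pi_k=\frac{2k+1}{2k+2}\Big(k+1-\frac m2\Big)\Big(k+\frac m2\Big)\pi_k.
\]
Thus $\pi_{p-1}=0$ forces $m/2\in\{1,\ldots,p-1\}$.
\end{proof}

\subsection{The focal identities}

We can now state the result in arbitrary codimension.

\begin{theo}[Reflection Theorem]\label{main}
Let $H_i$ be a focal hyperplane of an isoparametric submanifold of a pseudo-Euclidean space. Then the identity
\begin{equation}\label{identity}
\sum_{j\neq i}m_j\left(\frac{\la\alpha_i,\alpha_j\ra}{\ell_j}\right)^{2p-1}=0\qquad\text{on }H_i
\end{equation}
holds for $p=1$. If $\alpha_i$ is not null, then
\begin{itemize}
\item[-] for $m_i$ even, it holds for $1\leq p\leq m_i/2$,
\item[-] for $m_i$ odd, it holds for all $p$, and the reflection in $H_i$ permutes the focal hyperplanes, preserving their multiplicities.
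\end{itemize}
\end{theo}

\begin{proof}
First choose any unit $\xi$ with $\la\alpha_i,\xi\ra\neq0$. By Proposition \ref{rational} with $k=0$, the potential $V\in\K(z)$ has no residue along $H_i$. By (\ref{V}), that residue is a non-zero multiple of the sum in (\ref{identity}) for $p=1$.

Now assume that $\alpha_i$ is not null. Take $\xi$ proportional to $\alpha_i$, and the coordinate $z$ such that $H_i=\{z=0\}$. Write $m=m_i$ and $w=z^mw_1$, and expand
\[
\partial_z\log w_1=\sum_{l\geq0}b_lz^l,\qquad b_l=-\sum_{j\neq i}m_j\left(\frac{\la\xi,\alpha_j\ra}{\ell_j}\right)^{l+1}\bigg|_{z=0}\in\K.
\]
So (\ref{identity}) is the statement $b_{2p-2}=0$. Suppose that it fails, and let $p$ be the least value for which it does. We must show that $m$ is even and $m\leq2p-2$.

With $\omega=\log w_1$, Equation (\ref{radial}) gives
\[
V=\frac c{z^2}+\frac m{2z}\partial_z\omega+\frac12\Delta\omega+\frac14\la\nabla\omega,\nabla\omega\ra=:\frac c{z^2}+\sum_{l\geq-1}V_lz^l.
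\]
The part of $\omega$ that is odd in $z$ starts with $b_{2p-2}z^{2p-1}/(2p-1)$. Hence $V_l=0$ for odd $l<2p-3$, while
\[
\beta:=V_{2p-3}=\tfrac12(m+2p-2)\,b_{2p-2}\neq0.
\]

By Proposition \ref{rational}, we may solve (\ref{transport}) to all orders in $\K(z)\subset\K((z))$. We fix the constants of integration by requiring that, for $k\geq1$, the Laurent series of $u_k$ at $z=0$ has no constant term. By induction, $u_k$ has a pole of order at most $k$ there. We can therefore write
\[
\sum_k\hbar^ku_k=\sum_{d\geq0}u^{(d)},
\]
where $u^{(d)}$ collects the monomials $z^{d-k}\hbar^k$, $k\geq0$, of total degree $d$. Let $D_\hbar=\partial_z^2+2\hbar^{-1}\partial_z-c/z^2$. Then (\ref{transport}) reads
\begin{equation}\label{graded}
D_\hbar u^{(d)}=\sum_{l\geq-1}V_lz^lu^{(d-2-l)}-\Delta_yu^{(d-2)},
\end{equation}
with $u^{(d)}=0$ for $d<0$.

If $d\geq1$ and $D_\hbar u^{(d)}=0$, then $u^{(d)}=0$. Indeed, the term of $u^{(d)}$ with the lowest power of $\hbar$ would be killed by $\partial_z$, and our normalisation excludes such terms.

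Next let $d$ be odd. On the right of (\ref{graded}), the Laplacian and the terms with $l$ even involve only $u^{(d')}$ with $d'<d$ odd. The terms with $l$ odd require $2p-3\leq l\leq d-2$. By induction, $u^{(d)}=0$ for all odd $d<2p-1$, and then
\[
D_\hbar u^{(0)}=0,\qquad D_\hbar u^{(2p-1)}=\beta z^{2p-3}u^{(0)}.
\]
These series are homogeneous, so we may put $\hbar=1$ and obtain elements of $\K((z^{-1}))$. Lemma \ref{model}, with $\phi=u^{(0)}$ and $\chi=u^{(2p-1)}/\beta$, shows that $m$ is even and $m\leq2p-2$.

Finally, for odd $m$ we have shown that $\partial_z\log w_1$ is odd in $z$. Then $w_1(-z,y)/w_1(z,y)$ is independent of $z$, so it equals one. This is the statement about the reflection.
\end{proof}

\section{Hypersurfaces: Principal Angles}

Let $M$ be an isoparametric hypersurface as in Section \ref{cone}, with $g\geq2$ distinct principal curvatures.

\begin{proof}[Proof of Theorem \ref{T2}]
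Put $\mu_j=\lambda_j/\sqrt\delta$. By (\ref{ratio}), the identity (\ref{identity}) becomes
\[
\sum_{j\neq i}m_j\left(\frac{1+\mu_i\mu_j}{\mu_i-\mu_j}\right)^{2p-1}=0,
\]
and $\alpha_i$ is null exactly when $\mu_i^2=-1$. In that event each fraction would equal $-\mu_i$, and the case $p=1$ would give $\sum_{j\neq i}m_j=0$. So no $\alpha_i$ is null, and $\mu_j=\cot\theta_j$ for some $\theta_j\in\C/\pi\mathbb Z$. The fractions are then $\cot(\theta_j-\theta_i)$, and Theorem \ref{main} gives (\ref{cot}).

In terms of $z_j=e^{2\I\theta_j}$, the case $p=1$ reads
\begin{equation}\label{circle}
\sum_{j\neq i}m_j\frac{z_j+z_i}{z_j-z_i}=0.
\end{equation}
Its real part is $\sum_{j\neq i}m_j(|z_j|^2-|z_i|^2)/|z_j-z_i|^2=0$. Choosing $i$ with $|z_i|$ maximal, we see that all the $|z_j|$ are equal. Hence the differences $\theta_j-\theta_i$ are real.
\end{proof}

After a common translation, the angles are thus points of the circle $\R/\pi\mathbb Z$.

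\begin{defi}
The angle $\theta_i$ is a \emph{mirror} if the map $\theta\mapsto2\theta_i-\theta$ permutes the angles and preserves their multiplicities.
\end{defi}

The reflection in a mirror exchanges its two neighbours on the circle. So if every angle is a mirror, consecutive gaps are equal and the multiplicities alternate. This is (\ref{munzner}).

\begin{lemm}\label{mirror}
If $m_i$ is odd, or $m_i\geq2g-2$, then $\theta_i$ is a mirror.
\end{lemm}

\begin{proof}
In both cases (\ref{cot}) holds for $1\leq p\leq g-1$. Let $t_1,\ldots,t_q$, with $q\leq g-1$, be the distinct non-zero values of $|\cot(\theta_j-\theta_i)|$, $j\neq i$. Let $e_l$ be the multiplicity with which $t_l$ occurs among these cotangents, minus that with which $-t_l$ occurs. Then $\sum_le_lt_l^{2p-1}=0$ for $1\leq p\leq q$. This is a Vandermonde system, so every $e_l$ vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
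The first case is immediate from Lemma \ref{mirror}. It includes every hypersurface with $g=2$.

Let $g=3$. By Lemma \ref{mirror}, an angle whose multiplicity is not two is a mirror. The reflection in a mirror has only one other fixed point on the circle, so it exchanges the remaining two angles, whose multiplicities must then agree. Hence either all three angles are mirrors, or the multiplicities are $m,2,2$ for some $m\geq 1$.

In the latter case, (\ref{cot}) with $p=1$ at the angle $\theta$ of multiplicity $m$ shows that the other two are $\theta\pm\varphi$, with $0<\varphi<\pi/2$. At $\theta+\varphi$ it gives
\[
0=m\cot\varphi+2\cot2\varphi=(m+1)\cot\varphi-\tan\varphi.
\]
So $\tan^2\varphi=m+1$. For $m=2$, this is (\ref{munzner}).

Lastly, let $\dim M\leq4$. If $g=4$ all the multiplicities are one, and if $g=3$ they cannot be $m,2,2$.
\end{proof}

\section{Counterexamples: Null Rulings}

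The examples start from a principal orbit of the orthogonal group on self-adjoint matrices. We take its product with a null subspace, and sweep the result around by an abelian group of unipotent isometries.

\subsection{An abelian group of isometries}

Let $U$ be an $r$-dimensional real vector space with a non-degenerate scalar product, written with a dot. Let $\mathcal S$ be the space of self-adjoint endomorphisms of $U$, with the non-degenerate scalar product
\[
\la X,Y\ra=2\tr XY+\tr X\tr Y.
\]
For $\sigma,a\in U$ and $X\in\mathcal S$, define $\sigma\circ a\in\mathcal S$ and $Q_X\in\mathcal S$ by
\[
(\sigma\circ a)u=\tfrac12\big((a\cdot u)\sigma+(\sigma\cdot u)a\big),\qquad Q_X=2X+(\tr X)\,\mathrm{Id}.
\]
Then
\begin{equation}\label{Q}
\la\sigma\circ a,X\ra=\sigma\cdot Q_Xa,\qquad Q_{\sigma\circ a}u=(a\cdot u)\sigma+(\sigma\cdot u)a+(\sigma\cdot a)u.
\end{equation}
The scalar product on $\mathcal S$ was chosen to make the last expression symmetric in $\sigma$, $a$ and $u$.

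Let $E=U\oplus\mathcal S\oplus U$, where $(a,X,b)$ has square norm $\la X,X\ra+2a\cdot b$. For $\sigma\in U$, put
\[
L_\sigma(a,X,b)=(0,\ \sigma\circ a,\ -Q_X\sigma).
\]

\begin{lemm}\label{abelian}
The maps $L_\sigma$ are skew-adjoint and commute.
\end{lemm}

\begin{proof}
By (\ref{Q}), the product of $L_\sigma(a,X,b)$ with $(a',X',b')$ is $\sigma\cdot Q_{X'}a-\sigma\cdot Q_Xa'$, which is skew. Furthermore $L_\sigma L_\tau(a,X,b)=(0,0,-Q_{\tau\circ a}\sigma)$, which is symmetric in $\sigma$ and $\tau$.
\end{proof}

The identity component $G$ of the orthogonal group of $U$ also acts isometrically on $E$, by $\hat h(a,X,b)=(ha,hXh^{-1},hb)$. We have $\hat hL_\sigma\hat h^{-1}=L_{h\sigma}$.

\subsection{The submanifolds}

Fix $X_0\in\mathcal S$ with $r$ distinct complex eigenvalues, such that $Q_{X_0}$ is invertible. Let $\N\subset\mathcal S$ be the $r$-dimensional space of real polynomials in $X_0$. The elements $X$ of $\N$ are diagonal in a common orthonormal basis of $U_\C$, and their eigenvalues $x_1,\ldots,x_r$ are coordinates on $\N_\C$. In these coordinates $\la X,X\ra=2\sum x_i^2+(\sum x_i)^2$, so $\N$ is non-degenerate.

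On $M=U\times G\times U$ define, for each $X\in\N$,
\[
F_X(\sigma,h,u)=e^{L_\sigma}\,\hat h\,(Q_Xu,\ X,\ 0).
\]
This is linear in $X$, and $\la F_X,F_Y\ra=\la X,Y\ra$.

\begin{prop}\label{examples}
The map $f=F_{X_0}$ is an isoparametric immersion of codimension $r$, whose parallel normal fields are the $F_Y$, $Y\in\N$. Moreover $w(Y)=W(X_0+Y)/W(X_0)$, where
\[
W(X)=\prod_{i<j}(x_i-x_j)\ \prod_i\Big(2x_i+\sum_lx_l\Big)^2.
\]
\end{prop}

\begin{proof}
Describe a tangent vector to $M$ by $\tau=h^{-1}d\sigma\in U$, $Z=h^{-1}dh\in\mathfrak{so}(U)$ and $\gamma=du\in U$. By Lemma \ref{abelian},
\begin{equation}\label{dF}
(e^{L_\sigma}\hat h)^{-1}dF_X=\big(Q_X\gamma+ZQ_Xu,\ \ [Z,X]+\tau\circ Q_Xu,\ \ -Q_X\tau\big).
\end{equation}
Since $X$ and $Y$ commute, so do $Q_X$ and $Q_Y$, and $[Z,X]$ is orthogonal to $Y$. Hence
\[
\la dF_X,F_Y\ra=\tau\cdot Q_YQ_Xu-Q_X\tau\cdot Q_Yu=0.
\]
Thus (\ref{dF}) takes its values in the non-degenerate space
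\[
\mathcal T=\{(a,X',b)\ :\ \la X',Y\ra+b\cdot Q_Yu=0\text{ for all }Y\in\N\},
\]
the orthogonal complement of the vectors $(Q_Yu,Y,0)$.

Let $\N^\perp$ be the complement of $\N$ in $\mathcal S$. Sending $(a,X',b)$ to the triple formed by $b$, the component of $X'$ in $\N^\perp$, and $a$, identifies $\mathcal T$ with $U\oplus\N^\perp\oplus U$. As a map of $(\tau,Z,\gamma)$, the derivative (\ref{dF}) is then block triangular, with diagonal blocks
\[
\tau\mapsto-Q_X\tau,\qquad Z\mapsto[Z,X],\qquad\gamma\mapsto Q_X\gamma.
\]
Its determinant is therefore a fixed non-zero multiple of $W(X)$.

As $W(X_0)\neq0$, the map $f$ is an immersion with tangent space $e^{L_\sigma}\hat h\,\mathcal T$. The $F_Y$ span its normal space, and they are parallel because their derivatives are tangent. Finally $dF_{X_0+Y}=df\circ(1-A_Y)$. This gives the formula for $w$, which does not depend on the point of $M$.
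\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $U$ be the Euclidean plane, so that $E=\R^{5,2}$. Take
\[
X_0=\operatorname{diag}(\tfrac12,-\tfrac12),\qquad Y=\tfrac1{2\sqrt2}\,\mathrm{Id},
\]
an orthonormal basis of $\N$. Then $F_{X_0}$ is a hypersurface of $S^6_2$ with unit normal $F_Y$, and
\[
W(sX_0+tY)=s\,(s^2-2t^2)^2.
\]
Comparison with (\ref{whyp}) gives the principal curvatures and their multiplicities.

To obtain (\ref{explicit}), identify $U$ with $\C$, and $\mathcal S$ isometrically with $\R\oplus\C$ by $X\mapsto(\sqrt2\tr X,\ X_{11}-X_{22}+2\I X_{12})$. Then put $a=hQ_{X_0}u$ and $hX_0h^{-1}=(0,e^{\I\vartheta})$.
\end{proof}

\begin{exa}
At a principal curvature of multiplicity two, this hypersurface satisfies (\ref{cot}) for $p=1$ but not for $p=2$. Indeed, at $\sqrt2$ the cotangents are $1/\sqrt2$, counted once, and $-1/(2\sqrt2)$, counted twice. So the range of $p$ in Theorem \ref{T2} cannot be enlarged when $m_i=2$.
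\end{exa}

\begin{proof}[Proof of Theorem \ref{T4}]
Let $U$ be Euclidean of dimension $r$, and $X_0$ diagonal. Then $E$ has the stated signature, and $\N$ is the positive definite space of diagonal matrices. Let $E_1,\ldots,E_r$ be its standard basis, so that
\[
\la E_i,E_j\ra=2\delta_{ij}+1,\qquad \la E_i,X\ra=2x_i+\sum_lx_l.
\]
By Proposition \ref{examples}, the focal hyperplanes all pass through $-X_0$. Their normals are the $E_i-E_j$, with multiplicity one, and the $E_i$, with multiplicity two.

The system $A_r(k)$ of \cite{CFV1} consists of the vectors $e_i-e_j$ with weight $k$, and $e_i-\sqrt k\,e_{r+1}$ with weight one, for $i\neq j$ between $1$ and $r$. Our normals are those of $A_r(\frac12)$, up to scale, and our multiplicities are twice the weights.

The angle between $E_1$ and $E_2$ is $\arccos\frac13$. This is not a rational multiple of $\pi$, as $\frac23$ is not an algebraic integer. The two corresponding reflections thus generate an infinite group.
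\end{proof}

\section{Addendum: Conformally Flat Metrics}

Let $M$ be a conformally flat pseudo-Riemannian manifold of dimension $n\geq3$. Let $\mathsf P$ be its Schouten operator, normalised to be $\frac12$ on the unit sphere. Since the Tractor connection \cite{BEG} is flat, $M$ has a local isometric immersion $x$ into the light cone of a space $E$ of dimension $n+2$. The null normal $y$ with $\la x,y\ra=1$ satisfies $dy=dx\circ\mathsf P$. Conversely, any non-degenerate $n$-dimensional submanifold of that light cone is conformally flat, and satisfies the same equation.

In definite signature, if the eigenvalues of $\mathsf P$ are constant, then there is either only one, or there are two with opposite signs and equal moduli; see \cite[Theorem A.2]{LQW}. In general we have:

\begin{prop}
Suppose that $\mathsf P$ has constant complex eigenvalues $z_j$, with multiplicities $m_j$. Then either $\mathsf P$ is nilpotent, or the $z_j$ lie on a circle centred at the origin and
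\[
\sum_{j\neq i}m_j\left(\frac{z_j+z_i}{z_j-z_i}\right)^{2p-1}=0,
\]
for the same values of $p$ as in Theorem \ref{T2}.
\end{prop}

\begin{proof}
The fields $x$ and $y$ are parallel normals, so $M$ is isoparametric in $E$. For $v=(s-1)x+ty$ we have $w=\prod(s+z_jt)^{m_j}$ and $\la\alpha_i,\alpha_j\ra=z_i+z_j$. At the point $(-z_i,1)$ of $H_i$, we have $\ell_j=z_j-z_i$. If some $z_i$ is zero, Theorem \ref{main} with $p=1$ shows that it is the only eigenvalue. Otherwise no $\alpha_i$ is null, Theorem \ref{main} gives the identities, and the argument following (\ref{circle}) gives the circle.
\end{proof}

\begin{exa}
In Proposition \ref{examples}, let $U$ be the Lorentzian plane and let $X_0$ have eigenvalues $1\pm\I\sqrt2$. Then $X_0$ and $X_1=2\,\mathrm{Id}-X_0$ are null, with $\la X_0,X_1\ra=16$. So $x=F_{X_0}$ lies in the light cone of $\R^{4,3}$, and $y=F_{X_1}/16$. This is a conformally flat metric of signature $(3,2)$. From $W(sX_0+tX_1)$, the operator $16\mathsf P$ has the simple eigenvalue $-1$ and the double eigenvalues $(1\pm2\sqrt2\,\I)/3$. These lie on the unit circle, but not at the vertices of a regular triangle.
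\end{exa}

\section{Even Multiplicities}

Theorem \ref{main} gives necessary conditions on the focal arrangement, and we have not determined which of their solutions are realised. For $g=3$, the only arrangements left undecided outside M\"unzner's pattern are those with multiplicities $m,2,2$ and $m\geq3$. Nor do we know whether the range $p\leq m_i/2$ is sharp for even $m_i\geq4$.

Many other line arrangements satisfy (\ref{cot}) in that range without being dihedral; families of them are constructed by M.~Feigin and D.~Johnston \cite{FJ}. They are the natural candidates for further examples.

\end{document}
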